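\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\gt}[1]{\xrightarrow{#1}}
\newcommand{\HP}{\textsc{HP}_{\textsc{Ack}}}
\newcommand{\blank}{\square}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\Clock}{\mathsf{Clock}}
\newcommand{\Halt}{\mathsf{Halt}}
\newcommand{\Guess}{\mathsf{Guess}}
\newcommand{\Step}{\mathsf{Step}}

\title{A direct proof that bisimilarity\\
of first-order grammars is Ackermann-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Bisimilarity of first-order grammars is decidable by a theorem of
S\'enizergues. Jan\v{c}ar (2013) proved it Ackermann-hard by a reduction
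from reset counter machines, whose hardness is a separate theorem of
Schnoebelen (2010). We give a short proof that starts from Turing machines
and uses no earlier hardness result. Grammars can express recursive
equations built from conjunctions, disjunctions and equality tests on
words. Two equation schemes define the predicate ``$m$ is below the $n$th
Ackermann number'', and two more use this predicate as a clock for running
a Turing machine. The reduction is polynomial and matches the time bound
exactly.
\end{abstract}

\noindent
\textbf{Keywords:}
\\
bisimilarity, first-order grammar, Ackermann function, lower bound

\subsection*{Introduction}

Bisimilarity is the standard way to compare the branching behaviour of two
systems. For first-order grammars, which correspond to pushdown automata
(PDA) whose $\varepsilon$-steps are deterministic and popping, it is
decidable by a result of S\'enizergues~\cite{Sen05}. Benedikt, G\"oller,
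Kiefer, and Murawski~\cite{BGKM13} gave a nonelementary lower bound.
Jan\v{c}ar~\cite{Jan13,Jan14} raised it to Ackermann-hardness, and
Jan\v{c}ar and Schmitz~\cite{JS19} proved a matching upper bound. Zhang,
Yin, Long, and Xu~\cite{ZYLX20} extended the hardness to PDA without
$\varepsilon$-steps.

Both Ackermann lower bounds rest on the hardness of reset counter machines
(or reset Petri nets), shown by Schnoebelen~\cite{Sch10}; see also
Urquhart~\cite{Urq99}. In full, that route is as follows. A Turing machine
is replaced with a Minsky machine, which is put on a budget. The budget is
produced by a weak computation of the Ackermann function. A weak
computation of the inverse function then certifies that resets have lost
nothing. Finally, the resulting machine is turned into a counter game, and
this into a bisimulation game.

Here we prove Jan\v{c}ar's theorem directly. The point is that a grammar
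can compare whole tape contents, so it can simulate a Turing machine
without losses, by guessing the next tape and checking the guess. All that
is missing is a way to stop the guessing and the simulation from going on
forever, and the inverse computation alone provides such a clock. We thus
need no Minsky machine, no budget, no forward computation, and no estimate
of a simulation overhead. Games and strategies are replaced with inductions
on explicit equations. The whole argument is about as long as the last
stage of the earlier route.

Several ingredients are borrowed. The encoding of disjunction is Defender's
forcing of Jan\v{c}ar and Srba~\cite{JS08}, in the symmetric form
of~\cite{CBW12,Kie13}. Boolean gadgets are used for guessing and checking
configurations in~\cite{BGKM13}. Numbers that are incremented, reset and
compared as arguments of a nonterminal come from~\cite{Jan13}. The moves in
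Lemma~\ref{lem:moves}, and their potential function, are a variant of the
inverse computation in~\cite{Sch10}. Our contribution is to use that
computation as a clock, and the direct reduction that results.

\subsection*{Definitions, and the result}

\textbf{First-order grammars.}
A \emph{grammar} consists of finitely many \emph{nonterminals}, each with
an arity, finitely many \emph{actions}, and finitely many \emph{rules}
$A(x_1,\dots,x_r)\gt{a}V$. Here $A$ is a nonterminal of arity $r$, $a$ is
an action, and $V$ is a finite term built from nonterminals and the
variables $x_1,\dots,x_r$. For any terms $T_1,\dots,T_r$, the rule gives a
\emph{transition} labelled $a$ from $A(T_1,\dots,T_r)$ to the term obtained
from $V$ by substituting each $T_i$ for $x_i$.

\textbf{Bisimulation equivalence.}
A symmetric relation on terms is a \emph{bisimulation} if, whenever it
relates $T$ to $U$ and $T\gt{a}T'$, it relates $T'$ to some $U'$ with
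$U\gt{a}U'$. We write $T\sim U$ if some bisimulation relates $T$ to $U$.
As is standard, $\sim$ is an equivalence, and $T\sim U$ iff each transition
of either term is matched by an equally labelled transition of the other,
with the two targets related by $\sim$. The \emph{bisimilarity problem} is
to decide $T\sim U$ from a grammar and two terms $T,U$.

\textbf{Ackermann-hardness.}
Define functions on $\Nat=\{0,1,2,\dots\}$ by
\[
 f_0(x)=x+1,\qquad f_{k+1}(x)=f_k^{\,x+1}(x),\qquad f_A(n)=f_n(n),
\]
where an exponent denotes iteration. By induction on $k$, each $f_k$ is
monotone and satisfies $f_k(x)>x$. An instance of $\HP$ consists of a
Turing machine $M$, a word $w$, and a number $n$ in unary; it is positive
if $M$ halts on $w$ in at most $f_A(n)$ steps. We take $M$ deterministic,
with one two-way infinite tape and a head that moves in each step; it halts
when no instruction applies. As in~\cite{Jan13}, a problem is
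\emph{Ackermann-hard} if $\HP$ has a polynomial many-one reduction to it or
to its complement. (See~\cite{Sch16} for the corresponding complexity class
$\mathbf{F}_\omega$.)

\begin{theorem}\label{th:main}
$\HP$ has a polynomial many-one reduction to the bisimilarity problem for
first-order grammars. Hence the latter problem is Ackermann-hard.
\end{theorem}

\subsection*{Proof of the theorem}

Fix an instance $M,w,n$ and put $N=f_A(n)$. Let $\Gamma$ be the tape
alphabet; we may assume that it contains a letter $1$ besides the blank
$\blank$. We first show that grammars solve certain equations, and then
write equations for the clock and for $M$.

\medskip
\textbf{Equations.}
For $u,u'\in\Gamma^*$ we write $u\approx u'$ if the two words are equal up
to trailing blanks. An \emph{expression} is a word $u\in\Gamma^*$, or has
the form $ux$ for a variable $x$ ranging over $\Gamma^*$. \emph{Formulas}
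are built by $\land$ and $\lor$ from atoms $E\approx E'$ and
$P(E_1,\dots,E_r)$, where $P$ is a predicate symbol and $E,E',E_i$ are
expressions. A \emph{system} has finitely many predicate symbols, and for
each of them one equation
\[
 P(x_1,\dots,x_r)\;\Leftrightarrow\;\varphi_P ,
\]
where the formula $\varphi_P$ uses only the variables $x_1,\dots,x_r$. A
\emph{solution} interprets the predicate symbols by relations on $\Gamma^*$
so that the equations hold for all values of the variables.

\begin{lemma}\label{lem:grammar}
From a system and an atom $P(u_1,\dots,u_r)$ with $u_i\in\Gamma^*$ one can
construct, in polynomial time, a grammar and terms $T,U$ with the following
property. The system has a solution in which the atom is true iff
$T\sim U$.
\end{lemma}

\begin{proof}
The actions are the letters of $\Gamma$ and two new symbols $a,b$. Take a
nullary nonterminal $\bot$, a unary nonterminal $e$ for each $e\in\Gamma$,
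and a binary nonterminal $C$, with the rules
\[
 \bot\gt{\blank}\bot,\qquad e(x_1)\gt{e}x_1,\qquad
 C(x_1,x_2)\gt{a}x_1,\qquad C(x_1,x_2)\gt{b}x_2 .
\]
We read a word $e_1\cdots e_j$ as the term $e_1(\cdots e_j(\bot)\cdots)$,
and an expression $e_1\cdots e_jx$ as $e_1(\cdots e_j(x)\cdots)$. A word
$u$ has just one maximal path, labelled $u\blank\blank\cdots$, so
$u\sim u'$ iff $u\approx u'$. Also, $C(T_1,T_2)\sim C(U_1,U_2)$ iff
$T_1\sim U_1$ and $T_2\sim U_2$.

For each occurrence of a subformula $\varphi$ in the right-hand side of an
equation with variables $\bar x$, add nonterminals $A_\varphi,B_\varphi$
with arguments $\bar x$. All their rules have the action $a$, and their
right-hand sides are listed below; arguments $\bar x$ are omitted.
\[
\begin{array}{l|l|l}
 \varphi & \text{rules for }A_\varphi & \text{rules for }B_\varphi\\ \hline
 E\approx E' & E & E'\\
 Q(\bar E) & A_{\varphi_Q}(\bar E) & B_{\varphi_Q}(\bar E)\\
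 \psi\land\chi & C(A_\psi,A_\chi) & C(B_\psi,B_\chi)\\
 \psi\lor\chi & C(A_\psi,A_\chi),\ \ C(B_\psi,B_\chi)
              & C(A_\psi,B_\chi),\ \ C(B_\psi,A_\chi)
\end{array}
\]
For each predicate symbol $Q$ and tuple of words $\bar u$, declare
$Q(\bar u)$ true iff $A_{\varphi_Q}(\bar u)\sim B_{\varphi_Q}(\bar u)$. We
show by induction on $\varphi$ that
\[
 A_\varphi(\bar u)\sim B_\varphi(\bar u)
 \quad\text{iff}\quad \varphi\text{ is true at }\bar u .
\]
The first three rows are immediate, the second by the declaration just
made. In the last row, if $A_\psi\sim B_\psi$ or $A_\chi\sim B_\chi$ (at
$\bar u$), then the two successors of $A_\varphi$ are bisimilar to the two
successors of $B_\varphi$, in some order. Conversely, matching
$C(A_\psi,A_\chi)$ with either successor of $B_\varphi$ gives
$A_\chi\sim B_\chi$ or $A_\psi\sim B_\psi$.

The cases $\varphi=\varphi_Q$ say that our interpretation is a solution.
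Put $T=A_{\varphi_P}(u_1,\dots,u_r)$ and $U=B_{\varphi_P}(u_1,\dots,u_r)$.
\end{proof}

It now suffices to write a system and an atom such that, in \emph{every}
solution, the atom is true iff $M$ halts on $w$ within $N$ steps. We
identify $m\in\Nat$ with the word $1^m$. Thus $0$ is the empty word
$\varepsilon$, we can write $x{+}1$ for the expression $1x$, and $\approx$
is equality on numbers.

\medskip
\textbf{The clock.}
Consider vectors $v=(v_0,\dots,v_{n+1})$ of natural numbers. For
$0\le k\le n$ and $y\in\Nat$, put
\[
 v[k,y]=(y,\underbrace{0,\dots,0}_{k},v_{k+1}{+}1,v_{k+2},\dots,v_{n+1}).
\]
A \emph{move of type $k$} leads from $v$ to $v[k,y]$, for any $y$ with
$y\le v_0$ and $y<v_k$. We call $v$ \emph{bad} if $v_0\ge n$ and
$v_{n+1}\ge1$.

\begin{lemma}\label{lem:moves}
Every sequence of moves is finite. A bad vector is reachable from
$(m,0,\dots,0)$ iff $m\ge N$.
\end{lemma}

\begin{proof}
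A move of type $k$ clears the entries $1,\dots,k$, so the next move has
type $0$ or a type greater than $k$. An infinite sequence would thus
contain infinitely many moves of type $0$. But these decrease $v_0$, and no
move increases it.

For the ``only if'' part, put
$\val(v)=f_n^{\,v_{n+1}}\circ\dots\circ f_1^{\,v_2}\circ f_0^{\,v_1}(v_0)$.
In a move to $v[k,y]$ we have $f_0(y)\le v_0$ if $k=0$, and
$f_k(y)=f_{k-1}^{\,y+1}(y)\le f_{k-1}^{\,v_k}(v_0)$ if $k>0$. In both cases
$f_k(y)\le f_{k-1}^{\,v_k}\circ\dots\circ f_0^{\,v_1}(v_0)$. Applying
$f_n^{\,v_{n+1}}\circ\dots\circ f_k^{\,v_{k+1}}$ to both sides gives
$\val(v[k,y])\le\val(v)$. The initial vector has value $m$, and a bad
vector has value at least $f_n(n)=N$.

For the ``if'' part, we show by induction on $k$ that $v[k,y]$ is reachable
from $v$ whenever $v_0\ge f_k(y)$. For $k=0$ this takes one move. For $k>0$
we have $v_0\ge f_{k-1}^{\,y+1}(y)$, so we can use the induction hypothesis
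$y{+}1$ times, bringing entry $0$ successively to
$f_{k-1}^{\,y}(y),\dots,f_{k-1}(y),y$. This adds $y{+}1$ to entry $k$ and
keeps the later entries, so a move of type $k$ now leads to $v[k,y]$. With
$k=y=n$ we reach the bad vector $(n,0,\dots,0,1)$ from $(m,0,\dots,0)$ for
any $m\ge N$.
\end{proof}

Treat $v_0,\dots,v_{n+1}$ and $y$ as variables; then $v[k,y]$ is a tuple of
expressions. We take the following equations, the second one for each
$k=0,\dots,n$:
\begin{align}
 \Safe(v)&\;\Leftrightarrow\;
   \Bigl(v_{n+1}\approx0\,\lor\bigvee_{i<n}v_0\approx i\Bigr)
   \land\bigwedge_{k=0}^{n}\Loop_k(0,v),\label{eq:safe}\\
 \Loop_k(y,v)&\;\Leftrightarrow\;
   y\approx v_0{+}1\,\lor\,y\approx v_k\,\lor\,
   \bigl(\Safe(v[k,y])\land\Loop_k(y{+}1,v)\bigr).\label{eq:loop}
\end{align}
Consider any solution and any $v\in\Nat^{n+2}$. Unfolding~\eqref{eq:loop}
until $y$ reaches $\min(v_0{+}1,v_k)$ shows that $\Loop_k(0,v)$ holds iff
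$\Safe(v[k,y])$ holds for all $y$ below this minimum. So~\eqref{eq:safe}
says that $\Safe(v)$ holds iff $v$ is not bad and $\Safe$ holds after every
move from $v$. As there is no infinite sequence of moves, well-founded
induction shows that $\Safe(v)$ holds iff no bad vector is reachable from
$v$. Write $\Clock(x)$ for $\Safe(x,0,\dots,0)$. By Lemma~\ref{lem:moves},
\begin{equation}\label{eq:clock}
 \text{in every solution and for every $m\in\Nat$,}\qquad
 \Clock(m)\ \text{ iff }\ m<N .
\end{equation}

\textbf{The machine.}
A tuple $(q,d,l,r)$ \emph{describes} a configuration of $M$ if $q$ is its
state, $d$ is the scanned letter, and $l\blank\blank\cdots$ and
$r\blank\blank\cdots$ are the tape contents to the left and to the right of
the head, both read away from the head. Write $w=d_0w'$ with $d_0\in\Gamma$
(replacing an empty $w$ with $\blank$). Then $(q_0,d_0,\varepsilon,w')$
describes the initial configuration, where $q_0$ is the initial state.

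Expressions cannot remove the first letter of a word, so we will guess the
remainder $z$ and check it. Guesses are assembled from the set $W$
consisting of all letters and all suffixes of $w$, including $\varepsilon$.
For each state $q$ and letter $d$ we add equations as follows. If $M$ has
no instruction for $(q,d)$, we take
$\Halt_{q,d}(l,r,t)\Leftrightarrow 0\approx0$. If the instruction is to
write $c$ and enter the state $q'$, we use the abbreviation
\[
 \Step_{q,d}(z,l,r,t)=
 \begin{cases}
  \bigvee_{e\in\Gamma}\bigl(r\approx ez\land\Halt_{q',e}(cl,z,t{+}1)\bigr)
   &\text{if the head moves right,}\\[3pt]
  \bigvee_{e\in\Gamma}\bigl(l\approx ez\land\Halt_{q',e}(z,cr,t{+}1)\bigr)
   &\text{if the head moves left,}
 \end{cases}
\]
and we take
\begin{align}
 \Halt_{q,d}(l,r,t)&\;\Leftrightarrow\;
   \Clock(t)\land\Guess_{q,d}(\varepsilon,0,l,r,t),\label{eq:halt}\\
 \Guess_{q,d}(z,s,l,r,t)&\;\Leftrightarrow\;
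   \Step_{q,d}(z,l,r,t)\lor
   \Bigl(\Clock(s)\land\bigvee_{u\in W}\Guess_{q,d}(uz,s{+}1,l,r,t)\Bigr).
   \label{eq:guess}
\end{align}

\begin{lemma}\label{lem:machine}
Let $(q,d,l,r)$ describe the configuration reached by $M$ on $w$ after
$t\le N$ steps. In every solution, $\Halt_{q,d}(l,r,t)$ holds iff $M$ halts
on $w$ within $N$ steps.
\end{lemma}

\begin{proof}
We use downward induction on $t$. If the configuration is halting, both
sides are true. If it is not halting and $t=N$, both sides are false,
by~\eqref{eq:clock} and~\eqref{eq:halt}.

Otherwise $t<N$ and $M$ makes a step, say to the right; the other direction
is symmetric. By~\eqref{eq:clock}, the unfolding of~\eqref{eq:guess} from
$s=0$ stops at $s=N$. Hence $\Halt_{q,d}(l,r,t)$ holds iff
\[
 r\approx ez\ \text{ and }\ \Halt_{q',e}(cl,z,t{+}1)
 \qquad\text{for some $e\in\Gamma$ and $z\in W^N$,}
\]
where $W^j$ is the set of concatenations of $j$ elements of $W$. Whenever
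$r\approx ez$, the tuple $(q',e,cl,z)$ describes the next configuration,
and the induction hypothesis applies to it. So it only remains to see that
$r\approx ez$ for some $e\in\Gamma$ and $z\in W^N$.

Up to trailing blanks, both halves of the tape are initially in $W$. A step
prepends a letter to one half and deletes the first letter of the other,
and each $W^j$ is closed under taking suffixes. Thus $r\approx r'$ for some
$r'\in W^{t+1}\subseteq W^N$. Let $ez=r'$ if $r'$ is nonempty, and let
$e=\blank$, $z=\varepsilon$ otherwise.
\end{proof}

By Lemma~\ref{lem:machine} with $t=0$, in every solution the atom
$\Halt_{q_0,d_0}(\varepsilon,w',0)$ is true iff $M$ halts on $w$ within
$f_A(n)$ steps. The system can be written down in time polynomial in $|M|$,
$|w|$ and $n$; note that $N$ does not occur in it. Applying
Lemma~\ref{lem:grammar} to this system and this atom proves
Theorem~\ref{th:main}.\qed

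\subsection*{Additional remarks}

The conventions on $\HP$ are inessential. A step that does not move the
head needs no guess, and further tapes need two more arguments and one more
guess each. The grammar has arities linear in $n$, just as the route
through~\cite{Sch10} uses a number of counters linear in $n$. For binary
$n$ both constructions are exponential, which is still admissible for
$\mathbf{F}_\omega$-hardness in the sense of~\cite{Sch16}.

As in~\cite{Jan13}, our rules let arguments grow at different rates and
jump to any one of them in a single step. The corresponding PDA use
$\varepsilon$-steps for such jumps. The proof therefore does not give the
stronger result of~\cite{ZYLX20} for PDA without $\varepsilon$-steps.

\end{document}
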